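\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Monge Martingale Transports by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu,\nu$ be distributions on the real line in convex order, with $\nu$ atomless. Nutz, Wang and Zhang proved that martingale couplings of the form $(h(Y),Y)$ are weakly dense among all martingale couplings of $\mu$ and $\nu$, and dense for the $\infty$-Wasserstein distance if $\mu$ is discrete. We give a short proof, existence included, based on the intermediate value theorem and Jensen's inequality. It also yields more: the approximating coupling reproduces exactly the mass of every cell of a given grid, so that $\infty$-Wasserstein denseness holds for every $\mu$.
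\end{abstract}

\section{Introduction}

A martingale transport between distributions $\mu,\nu$ on $\R$ is the law of a pair $(X,Y)$ with these marginals and $\E[Y|X]=X$. By \citet{S65}, one exists precisely when $\mu$ and $\nu$ are in convex order. Optimization over such laws has been studied extensively since \citet{BHP13} and \citet{GHT14}. In unconstrained optimal transport, the couplings induced by maps from an atomless marginal are dense among all couplings; see \citet{P07} and \citet{BL18}. \citet[Theorem~2.3]{NWZ24} discovered the martingale counterpart. If $\nu$ is atomless, the \emph{Monge martingale transports} (MMTs), meaning those with $X=h(Y)$, are weakly dense among all martingale transports. If in addition $\mu$ is discrete, they are dense for the distance $W_\infty$.

The original proof has two parts. First, an MMT called the barcode transport is assembled from countably many left-curtain couplings. This uses the theory of shadows of \citet{BJ16} and a new analysis of the support of the left-curtain coupling. Second, a given transport is cut along a grid and the pieces of its second marginal are rearranged to be mutually singular. To keep the convex order intact during the rearrangement, the authors pass to irreducible components, set aside the region where the order is nearly tight, insert Rademacher noise, and prove a perturbation estimate. The $W_\infty$ assertion has a separate proof.

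More recently, \citet[Section~11]{E26} has studied the problem in $\R^d$. His results include weak denseness when some martingale transport has full-dimensional conditional supports, and $W_\infty$ denseness for a countably supported first marginal. (Our comparison with that work is limited to its stated results.)

This note replaces both parts of the original proof. For existence, we cut $\mu$ at a median. The two halves can be sent to complementary sets, each a union of at most two intervals, which are found by the intermediate value theorem (Lemma~\ref{le:split}). Repeating this bisection produces the map (Theorem~\ref{th:exist}). For denseness, we observe that the convex order needs no protection. If a piece of $\mu$ lives on an interval, then any portion of its image lying to one side of that interval can be collapsed to its barycenter without violating the order. Two applications of the existence result then give an MMT with the same mass as the given transport on every grid cell (Theorem~\ref{th:grid}). This proves $W_\infty$ denseness for arbitrary $\mu$, a statement that contains both assertions of \citet[Theorem~2.3]{NWZ24} and that we have not found in the literature. The only fact about the convex order that we quote is the textbook criterion~\eqref{eq:crit}. Even Strassen's theorem is not used.

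Three ideas are borrowed. Matching masses on a grid is the usual route to the classical denseness theorem. Sliding an interval of quantiles until it has a prescribed mean is how \citet[Example~4.7]{BJ16} find the shadow of an atom. Finally, the plan of separating the images of small pieces of $\mu$ and then applying an existence theorem to each piece is due to \citet[Section~4.3]{NWZ24}, as is the device of collapsing all but one summand of a decomposition (their Lemma~4.10). In their proof of weak denseness, the summand that is spared comes from the exceptional region. We spare the diagonal cell instead, and this choice is what removes the need for noise and estimates.

Section~\ref{se:main} states the results and Section~\ref{se:proofs} proves them. Section~\ref{se:conclusion} comments on atoms and on higher dimensions.

\section{Main results}\label{se:main}

Measures on $\R$ are finite Borel measures with finite first moment, except for Lebesgue measure~$\lambda$. A measure is \emph{supported} on a set if the complement is null. We write $\mu\cx\nu$ if $\int\phi\,\dd\mu\le\int\phi\,\dd\nu$ for all convex $\phi:\R\to\R$. The set $\M(\mu,\nu)$ of martingale transports consists of the measures $\pi$ on $\R^2$ with marginals $\mu,\nu$ such that $\int_{C\times\R}(y-x)\,\dd\pi=0$ for all Borel sets $C$. Its elements of the form $(h,\id)_\#\nu$ with $h$ Borel make up the set $\M_M(\mu,\nu)$ of MMTs.

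The quantile function of a measure $\mu$ of mass $m>0$ is
\[
q_\mu(v)=\inf\{x:\mu((-\infty,x])\ge v\},\qquad v\in(0,m).
\]
It is nondecreasing and pushes $\lambda|_{(0,m)}$ forward to $\mu$. We state existence in terms of quantile levels, as this will allow us to tell apart point masses that have the same location.

\begin{theorem}[Existence]\label{th:exist}
Let $\mu\cx\nu$ be probability measures with $\nu$ atomless, and let $Y$ be the identity map on the probability space $(\R,\nu)$. There is a Borel function $U:\R\to(0,1)$, uniformly distributed under $\nu$, such that
\[
\E[Y|U]=q_\mu(U).
\]
In particular, the law of $(q_\mu(U),Y)$ belongs to $\M_M(\mu,\nu)$.
\end{theorem}

The second result says that no grid can distinguish MMTs from general martingale transports.

\begin{theorem}[Matching a grid]\label{th:grid}
Let $\mu\cx\nu$ be probability measures with $\nu$ atomless, and let $(I_k)$ be a countable partition of $\R$ into intervals. For every $\pi\in\M(\mu,\nu)$ there is $\hat\pi\in\M_M(\mu,\nu)$ such that
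\[
\hat\pi(I_k\times I_\ell)=\pi(I_k\times I_\ell)\qquad\text{for all }k,\ell.
\]
\end{theorem}

Recall that $W_\infty(\pi,\hat\pi)$ is the infimum of $\operatorname{ess\,sup}|Z-\hat Z|$ over all random vectors $Z\sim\pi$ and $\hat Z\sim\hat\pi$ on a common space, where $|\cdot|$ is the Euclidean norm.

\begin{corollary}[Denseness]\label{co:dense}
Let $\mu\cx\nu$ be probability measures with $\nu$ atomless. Then $\M_M(\mu,\nu)$ is dense in $\M(\mu,\nu)$ for $W_\infty$, and hence for the weak topology.
\end{corollary}

\begin{proof}
Given $\pi\in\M(\mu,\nu)$ and $\varepsilon>0$, apply Theorem~\ref{th:grid} with $I_k=[k\varepsilon,(k+1)\varepsilon)$, $k\in\mathbb Z$. The sum of $\pi|_R\otimes\hat\pi|_R/\pi(R)$ over the squares $R=I_k\times I_\ell$ with $\pi(R)>0$ is a coupling of $\pi$ and $\hat\pi$ under which both points lie in the same square. Thus $W_\infty(\pi,\hat\pi)\le\sqrt2\,\varepsilon$.
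\end{proof}

\section{Proofs of the main results}\label{se:proofs}

Write $\alpha\approx\beta$ if $\alpha(\R)=\beta(\R)$ and $\int x\,\dd\alpha=\int x\,\dd\beta$. The function $P_\alpha(t)=\int(t-x)_+\,\alpha(\dd x)$ is convex and nondecreasing, and
\begin{equation}\label{eq:crit}
\alpha\cx\beta\quad\Longleftrightarrow\quad\alpha\approx\beta\ \text{ and }\ P_\alpha\le P_\beta;
\end{equation}
see \citet[Theorem~3.A.1]{SS07}. In particular, countably many inequalities in convex order can be added, provided that the sums have finite mass and first moment. For a Borel set $B\subseteq(0,\alpha(\R))$, we denote by
\[
\alpha^B=(q_\alpha)_\#(\lambda|_B)
\]
the part of $\alpha$ with quantile levels in $B$.

\subsection{Splitting a pair in convex order}

We start with a case in which the inequality in \eqref{eq:crit} is automatic.

\begin{lemma}\label{le:side}
If $\alpha\approx\beta$ and $\alpha$ is supported on $(-\infty,t]$ or on $[t,\infty)$, then $P_\alpha(t)\le P_\beta(t)$.
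\end{lemma}

\begin{proof}
In the first case, $P_\alpha(t)=\int(t-x)\,\dd\alpha=\int(t-x)\,\dd\beta\le P_\beta(t)$. In the second, $P_\alpha(t)=0$.
\end{proof}

Suppose that the first marginal is cut in half at a point $a$. The next lemma splits the second marginal accordingly: cut it at $a$ too, and let the two sides trade intervals adjacent to $a$.

\begin{lemma}[Splitting]\label{le:split}
Let $\alpha,\beta$ have the same mass $p>0$ and be supported on $(-\infty,a]$ and $[a,\infty)$, respectively. If $\alpha+\beta\cx\rho$, then $\rho=\rho'+\rho''$, where $\alpha\cx\rho'$, $\beta\cx\rho''$ and, for some $-\infty\le s\le a\le u\le\infty$,
\begin{equation}\label{eq:supports}
\rho'\text{ is supported on }(-\infty,s]\cup[a,u],\qquad
\rho''\text{ is supported on }[s,a]\cup[u,\infty).
\end{equation}
In particular, if $\rho$ is atomless, $\rho'$ and $\rho''$ are its restrictions to complementary Borel sets.
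\end{lemma}

\begin{proof}
\emph{Step 1: there is a decomposition with \eqref{eq:supports}, $\rho'\approx\alpha$ and $\rho''\approx\beta$.} Reflecting the line and exchanging $\alpha$ and $\beta$ if necessary, we may assume that $c:=\rho((-\infty,a))\le p$. The function $q=q_\rho$ satisfies $q\le a$ on $(0,c]$ and $q\ge a$ on $(c,2p)$. For $r\in[0,c]$, let
\[
B_r=(0,r)\cup(c,c+p-r),\qquad M(r)=\int_{B_r}q\,\dd\lambda.
\]
Then $\lambda(B_r)=p$, the function $M$ is continuous, and $M(0)\ge pa\ge\int x\,\dd\alpha$. At the other endpoint we have $M(c)\le\int x\,\dd\alpha$, because for $t=q(p)$,
\[
pt-\int x\,\dd\alpha\le P_\alpha(t)\le P_\rho(t)=\int_0^p(t-q)\,\dd\lambda=pt-M(c).
\]
Hence $M(r)=\int x\,\dd\alpha$ for some $r$. Set $\rho'=\rho^{B_r}$ and $\rho''=\rho-\rho'$, so that $\rho'\approx\alpha$ and $\rho''\approx\beta$. As $q$ is nondecreasing, \eqref{eq:supports} holds with $s=q(r)$ and $u=\max\{a,q(c+p-r)\}$, where $q(0):=-\infty$ and $q(2p):=\infty$.

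\emph{Step 2: any such decomposition satisfies $\alpha\cx\rho'$ and $\beta\cx\rho''$.} By reflection, it suffices to prove the first relation, that is, $P_\alpha\le P_{\rho'}$. On $[a,\infty)$, this is Lemma~\ref{le:side}. If $s=-\infty$, then $P_\alpha(t)\le P_\alpha(a)\le P_{\rho'}(a)=0$ for $t\le a$ and we are done. Otherwise, $P_{\rho''}$ vanishes on $(-\infty,s]$, so that $P_\alpha\le P_\rho=P_{\rho'}$ there. On the remaining interval $[s,a]$, the function $P_{\rho'}$ is affine since $\rho'((s,a))=0$. It dominates the convex function $P_\alpha$ at both endpoints, and therefore throughout.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}

For the dyadic intervals $D=(j2^{-n},(j+1)2^{-n})\subseteq(0,1)$, we construct Borel sets $A_D$, forming a partition of $\R$ for each generation $n$, such that
\begin{equation}\label{eq:tree}
\mu^D\cx\nu|_{A_D}.
\end{equation}
Start with $A_{(0,1)}=\R$. Given $A_D$, let $D',D''$ be the left and right halves of $D$. Apply Lemma~\ref{le:split} to $\alpha=\mu^{D'}$, $\beta=\mu^{D''}$ and $\rho=\nu|_{A_D}$, with $a$ the value of $q_\mu$ at the midpoint of $D$. This partitions $A_D$ into two sets $A_{D'},A_{D''}$ satisfying \eqref{eq:tree}.

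Let $U_n(y)$ be the left endpoint of the interval $D$ of generation $n$ for which $y\in A_D$. The functions $U_n$ increase to a Borel function $U$, and $A_D\subseteq\{U\in\overline D\}$. Comparing masses in \eqref{eq:tree} gives $\nu(A_D)=\lambda(D)$. Thus $U_n$ is uniform on $\{j2^{-n}:0\le j<2^n\}$, its limit $U$ is uniform on $[0,1]$, and $A_D=\{U\in D\}$ up to a nullset. After a change on a nullset, $U$ takes values in $(0,1)$. Comparing first moments in \eqref{eq:tree} now gives
\[
\E[Y\one_{\{U\in D\}}]=\int_Dq_\mu\,\dd\lambda=\E[q_\mu(U)\one_{\{U\in D\}}].
\]
The dyadic intervals and the empty set form an intersection-stable generator of the Borel sets of $(0,1)$, so $\E[Y|U]=q_\mu(U)$. Finally, $X=q_\mu(U)$ is a Borel function of $Y$ with law $\mu$, and $\E[Y|X]=X$ by the tower property.\qed

\medskip
By scaling, the theorem applies to measures of any mass $m>0$, with $U$ taking values in $(0,m)$. The conditional Jensen inequality then shows that
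\begin{equation}\label{eq:parts}
\mu^B\cx\nu|_{\{U\in B\}}\qquad\text{for all Borel sets }B\subseteq(0,m).
\end{equation}

\subsection{Proof of Theorem~\ref{th:grid}}

Let $\mu_k=\mu|_{I_k}$ and let $\nu_{k\ell}$ be the second marginal of $\pi|_{I_k\times I_\ell}$. Then
\begin{equation}\label{eq:cells}
\mu_k\cx\sum_\ell\nu_{k\ell}\qquad\text{and}\qquad\sum_k\nu_{k\ell}=\nu|_{I_\ell},
\end{equation}
the former by Jensen's inequality for the martingale transport $\pi|_{I_k\times\R}$.

\paragraph{Step I: collapsing the off-diagonal cells.}
For $k\ne\ell$, let $\eta_{k\ell}$ be the point mass with $\eta_{k\ell}\approx\nu_{k\ell}$ (zero if $\nu_{k\ell}=0$). On the diagonal, keep $\eta_{kk}=\nu_{kk}$. Jensen's inequality gives $\eta_{k\ell}\cx\nu_{k\ell}$ for all $k,\ell$. We claim that nevertheless
\begin{equation}\label{eq:key}
\mu_k\cx\sum_\ell\eta_{k\ell}.
\end{equation}
The two sides have the same mass and first moment, so we need to check that $P_{\mu_k}(t)\le\sum_\ell P_{\eta_{k\ell}}(t)$ for all $t$. If $t\notin I_k$, then $\mu_k$ lies on one side of $t$ and Lemma~\ref{le:side} applies. If $t\in I_k$, then each $\nu_{k\ell}$ with $\ell\ne k$ lies on one side of $t$, so that \eqref{eq:cells} and Lemma~\ref{le:side} yield
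\[
P_{\mu_k}(t)\le\sum_\ell P_{\nu_{k\ell}}(t)\le\sum_\ell P_{\eta_{k\ell}}(t).
\]

\paragraph{Step II: separating the images.}
Fix $\ell$. We construct a Borel partition $(A_{k\ell})_k$ of $I_\ell$ such that
\begin{equation}\label{eq:separate}
\eta_{k\ell}\cx\nu|_{A_{k\ell}}\qquad\text{for all }k.
\end{equation}
If $m:=\nu(I_\ell)$ is zero, any partition will do. Otherwise, let $\eta=\sum_k\eta_{k\ell}$. We have $\eta\cx\nu|_{I_\ell}$ by \eqref{eq:cells}; let $U$ be given by Theorem~\ref{th:exist} for this pair.

For each $b\in\R$, the set $\{q_\eta=b\}$ is an interval of length $\eta(\{b\})$, which is at least the total mass of those $\eta_{k\ell}$, $k\ne\ell$, that are located at $b$. Hence there are disjoint, possibly empty, intervals $B_k\subseteq(0,m)$, $k\ne\ell$, with $\eta^{B_k}=\eta_{k\ell}$. Let $B_\ell$ be the rest of $(0,m)$; then $\eta^{B_\ell}=\eta_{\ell\ell}$ by subtraction. In view of \eqref{eq:parts}, the sets $A_{k\ell}=I_\ell\cap\{U\in B_k\}$ satisfy \eqref{eq:separate}.

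\paragraph{Step III: defining the map.}
The sets $A_k=\bigcup_\ell A_{k\ell}$ partition $\R$, and $\mu_k\cx\nu|_{A_k}$ by \eqref{eq:key} and \eqref{eq:separate}. Theorem~\ref{th:exist} provides Borel functions $h_k$ with
\[
\hat\pi_k:=(h_k,\id)_\#(\nu|_{A_k})\in\M(\mu_k,\nu|_{A_k});
\]
if $\mu_k=0$, take $h_k=0$. Define $h=h_k$ on $A_k$. Then $\hat\pi:=(h,\id)_\#\nu=\sum_k\hat\pi_k$ belongs to $\M_M(\mu,\nu)$. As $\hat\pi_k$ is supported on $I_k\times\R$ for each $k$, comparing masses in \eqref{eq:separate} gives
\[
\hat\pi(I_k\times I_\ell)=\hat\pi_k(\R\times I_\ell)=\nu(A_{k\ell})=\eta_{k\ell}(\R)=\pi(I_k\times I_\ell).
\]
This proves Theorem~\ref{th:grid}, and with it Corollary~\ref{co:dense}.\qed

\section{Concluding remarks}\label{se:conclusion}

\paragraph{Second marginals with atoms.}
The bisection also recovers the existence results of \citet{NWZ24} for general probability measures $\mu\cx\nu$. Let $Y\sim\nu$ be defined on an atomless probability space, and write $\nu_E=\PP(E\cap\{Y\in\cdot\,\})$ for an event $E$. When Lemma~\ref{le:split} is applied to $\rho=\nu_E$, the measures $\rho',\rho''$ can share mass only at $s$, $a$ and $u$. Dividing the events $E\cap\{Y=z\}$, $z\in\{s,a,u\}$, in the corresponding proportions, we obtain a partition $E=E'\cup E''$ with $\nu_{E'}=\rho'$ and $\nu_{E''}=\rho''$. The proof of Theorem~\ref{th:exist} used the absence of atoms only to obtain such a partition. With events in place of the sets $A_D$, it therefore gives $X\sim\mu$ on the given space with $\E[Y|X]=X$. This is their refinement of Strassen's theorem (their Theorem~3.1).

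Now take the space $((0,1),\lambda)$ and $Y=q_\nu$. Whenever $Y(\omega)$ is not an atom of $\nu$, we have $\omega=\nu((-\infty,Y(\omega)])$. Thus $X$ is a Borel function of $Y$ outside the atoms of $\nu$, which is their Theorem~2.1.

\paragraph{Higher dimensions.}
Both Lemma~\ref{le:split} and the collapse \eqref{eq:key} rely on the criterion \eqref{eq:crit}, which is specific to the line. In $\R^2$, atomless marginals in convex order need not admit any MMT \citep[Section~5]{NWZ24}. See \citet{E26} for positive results and a further obstruction in higher dimensions.

\end{document}
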